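\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\half}{\tfrac12}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The iterated star--triangle transformation]{Convergence and universality for the iterated star--triangle transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

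\begin{abstract}
Star--triangle moves turn an Ising model or a resistor network on the triangular grid of side $n$ into one on the grid of side $n-1$. For the Ising model, this is the exact renormalization map introduced by Hilhorst, Schick and van Leeuwen in 1978. We prove that the grid of side $m$ obtained from any translation-invariant critical Ising model converges, as $n\to\infty$, to one explicit limit. We prove the analogous theorem for constant and for random resistors, which settles Hendel's conjectures of 2021.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Take a triangular piece of the triangular lattice, replace every upward triangle by a star, and eliminate the original vertices. What remains is a triangular piece with one row fewer. This \emph{reduction} has been studied in statistical mechanics and, separately, in the theory of electrical networks.

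Hilhorst, Schick and van Leeuwen~\cite{HSL1,HSL2} used it as a real-space renormalization map for the Ising model. The map creates no new interactions, so it needs no truncation, but it makes the couplings depend on position. They derived differential equations for slowly varying couplings, found a locally critical fixed point, and obtained the thermal exponent by linearizing there. The Gaussian model was treated in~\cite{YH}, and the iteration on lattices without boundary in~\cite{Hil}. We know of no proof that the lattice map, started from the ordinary critical model, converges at all.

For resistors, the reduction was used by Barrett, Evans and Francis~\cite{BEF,EF} to compute effective resistances. Evans and Hendel~\cite{EH} analyzed its first steps on a large grid of unit resistors. Hendel~\cite{Hen} studied its last steps numerically and made seven conjectures. Four give limits for ratios of resistances, two predict that certain resistances tend to rational multiples of $1/e$, and one concerns the resistance between two corners. He proved that the conjectured ratios are preserved by the reduction, and left the conjectures open.

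We prove convergence for both models and compute the limits. The Ising limit does not depend on the anisotropy of the initial model. The electrical limit depends only on the effective conductivity, even when the initial resistors are random. Hendel's four ratio conjectures are true, his constant $1/e=0.36787\ldots$ has to be replaced by $2/(\pi\sqrt3)=0.36755\ldots$, and his last conjecture is false. Both convergence theorems come from one statement: conformal invariance of the boundary correlations forces the reduced grids to converge.

\section{Main results}

\subsection{The reduction}

Let $V_n=\{v\in\Z_{\ge0}^3: |v|=n\}$, where $|v|=v_1+v_2+v_3$, and let $e_1,e_2,e_3$ be the unit vectors. When $i,j,k$ occur together as coordinate indices, $\{i,j,k\}=\{1,2,3\}$. The \emph{grid} $T_n$ has vertex set $V_n$ and, for each $p\in V_{n-1}$ and each $i$, an edge $[p,i]$ joining $p+e_j$ to $p+e_k$. A vertex is a \emph{boundary vertex} if one of its coordinates is zero. The \emph{corners} are $ne_1,ne_2,ne_3$. The \emph{honeycomb} $H_n$ has vertex set $V_{n-1}\cup V_n$, and its edges, called \emph{legs}, join $p\in V_{n-1}$ to $p+e_i$.

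A \emph{network} on $T_n$ is either a resistor network with conductances $c_i(p)>0$, or an Ising model with couplings $K_i(p)>0$, free boundary conditions and no field. Weights of legs are denoted by $\ell_i(p)$ and $L_i(p)$, respectively. Eliminating the center of a three-legged star produces a triangle whose edge opposite to leg $i$ is given by
\begin{equation}\label{eq:st}
c_i=\frac{\ell_j\ell_k}{\ell_1+\ell_2+\ell_3},\qquad
\tanh 2K_i=\frac{S_jS_k}{C_i+C_jC_k},
\end{equation}
where $S_i=\sinh 2L_i$ and $C_i=\cosh2L_i$. Both maps are homeomorphisms of $(0,\infty)^3$. Giving one leg weight zero yields the rule for two edges in series.

\begin{definition}
Given a network on $T_n$, replace each triangle $\{p+e_1,p+e_2,p+e_3\}$ by the equivalent star with center $p$. This gives a network on $H_n$. Now eliminate every vertex of $V_n$ by~\eqref{eq:st}; the single leg at each corner, called a \emph{tail}, is simply deleted. The result is a network on $T_{n-1}$, the \emph{reduction} of the original one. The network on $T_m$ obtained after $n-m$ reductions is the \emph{$m$-reduction}.
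\end{definition}

\subsection{The Ising model}

The model with $K_i(p)=K_i$ for all $p$ is critical when
\begin{equation}\label{eq:crit}
\sinh2K_1\sinh2K_2+\sinh2K_2\sinh2K_3+\sinh2K_3\sinh2K_1=1.
\end{equation}

\begin{theorem}\label{thm:ising}
Fix $m\ge1$ and $K_1,K_2,K_3>0$ satisfying~\eqref{eq:crit}. As $n\to\infty$, the $m$-reduction of the Ising model on $T_n$ with these couplings converges to the model on $T_m$ given by
\begin{equation}\label{eq:Klimit}
\sinh^2 2K_i(p)=\frac{(p_j+1)(p_k+1)}{(p_i+\half)(m+\tfrac32)}.
\end{equation}
\end{theorem}

\begin{remark}
Now let $m\to\infty$ with $p/m\to\xi\in(0,1)^3$. Then~\eqref{eq:Klimit} tends to the profile $\sinh^22K_i=\xi_j\xi_k/\xi_i$, which satisfies~\eqref{eq:crit} at every point. A locally critical profile that reproduces itself is the fixed point in the sense of~\cite{HSL1,HSL2}, and we claim no novelty for the profile. Note the order of limits: we say nothing about the regime in which $m$ is proportional to $n$.
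\end{remark}

\subsection{Resistor networks}

Put $\beta(x)=4^{-x}\binom{2x}{x}$ and $\beta(p)=\beta(p_1)\beta(p_2)\beta(p_3)$. Thus
\begin{equation}\label{eq:beta}
(x+\half)\beta(x)=(x+1)\beta(x+1).
\end{equation}
Let $t(n,m)$ be the resistance of the tail at $me_1$ in $H_m$, when we start from $T_n$. We regard $T_n$ as a part of the triangular lattice on $\Z^2$ through $v\mapsto(v_1,v_2)$.

\begin{theorem}\label{thm:res}
Give the triangular lattice stationary ergodic conductances with values in a compact subset of $(0,\infty)$, and let $\gamma$ be their effective conductivity. Almost surely, for every $m$, the $m$-reduction of $T_n$ converges as $n\to\infty$ to the network
\begin{equation}\label{eq:climit}
c_i(p)=\pi\gamma\,\frac{(p_j+\half)(p_k+\half)\,\beta(p)}{(m+\half)\,\beta(m)},
\end{equation}
and $t(n,m)\to1/(\pi\gamma m)$.
\end{theorem}

The constant $\gamma$ is defined in Section~\ref{sec:res}. For constant conductances $c_1,c_2,c_3$ it equals $\sqrt{c_1c_2+c_2c_3+c_3c_1}$, so $\gamma=\sqrt3$ for unit resistors.

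Hendel's triangle in row $r$ and diagonal $d$ of $T_m$ is $p=(d-1,r-d,m-r)$. Its left, right and base resistances $\mathrm L_{r,d},\mathrm R_{r,d},\mathrm B_{r,d}$ are $1/c_1(p),1/c_2(p),1/c_3(p)$. Equations~\eqref{eq:beta} and~\eqref{eq:climit} give the following.

\begin{corollary}\label{cor:hendel}
For the $m$-reduction of the grid $T_n$ of unit resistors, as $n\to\infty$,
\begin{gather*}
\frac{\mathrm R_{r,d}}{\mathrm L_{r,d}}\to\frac{2(r-d)+1}{2d-1},\qquad
\frac{\mathrm B_{r,d}}{\mathrm L_{r,d}}\to\frac{2(m-r)+1}{2d-1},\qquad
t(n,m)\to\frac1{\pi\sqrt3\,m},\\
\frac{\mathrm L_{r,1}}{\mathrm L_{r-1,1}}\to\frac{(r-1)(2(m-r)+3)}{(2r-1)(m-r+1)},\qquad
\frac{\mathrm L_{r,d}}{\mathrm L_{r,d-1}}\to\frac{(d-1)(2(r-d)+3)}{(2d-3)(r-d+1)}.
\end{gather*}
Hence Conjectures~3--6 of~\cite{Hen} hold. Conjectures~1 and~2, which assert that $t(n,m)\to1/(2em)$, have the right dependence on $m$ and the wrong constant.
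\end{corollary}

\begin{remark}
Let $r_n$ be the resistance between two corners $z_1,z_2$ of the grid of unit resistors, drawn with unit edges. Conjecture~7 of~\cite{Hen} says that $r_n\sim\log n$. This fails for an elementary reason. The function $\log(1+|z-z_1|)-\log(1+|z-z_2|)$ has energy $(2\pi/\sqrt3)\log n+O(1)$, and its values at $z_1,z_2$ differ by $2\log(1+n)$. Dirichlet's principle gives $r_n\ge(2\sqrt3/\pi)\log n-O(1)$, and $2\sqrt3/\pi>1$. The logarithmic asymptotics of $r_n$ go back to Dhar~\cite{Dhar}.
\end{remark}

\subsection{Conformal sequences}

For boundary vertices $a,a',b,b'$, define $X(a,a';b,b')$ as follows. In a resistor network, it is the voltage $u(a)-u(a')$ when a unit current enters at $b$ and leaves at $b'$. In an Ising model,
\[
X(a,a';b,b')=\log\frac{\langle\sigma_a\sigma_b\rangle\langle\sigma_{a'}\sigma_{b'}\rangle}{\langle\sigma_a\sigma_{b'}\rangle\langle\sigma_{a'}\sigma_b\rangle}.
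\]
Let $\Delta$ be the triangle with vertices $e_1,e_2,e_3$. For $z\in\partial\Delta$, we write $v_n\to z$ if $v_n$ is a boundary vertex of $T_n$ and $v_n/n\to z$. Four distinct points $a,a',b,b'\in\partial\Delta$ are \emph{unlinked} if $a$ and $a'$ lie on an arc avoiding $b$ and $b'$.

\begin{definition}
A sequence of Ising models on $T_1,T_2,\dots$ is \emph{conformal} if there is a homeomorphism $\varphi:\partial\Delta\to\R\cup\{\infty\}$ such that
\begin{equation}\label{eq:conf}
X(a_n,a_n';b_n,b_n')\to\log\frac{|\varphi(a)-\varphi(b')|\,|\varphi(a')-\varphi(b)|}{|\varphi(a)-\varphi(b)|\,|\varphi(a')-\varphi(b')|}
\end{equation}
whenever $a_n,a_n',b_n,b_n'$ tend to unlinked points $a,a',b,b'$. A sequence of resistor networks is \emph{conformal with conductivity $\gamma>0$} if the same holds with the right-hand side divided by $\pi\gamma$.
\end{definition}

\begin{theorem}\label{thm:main}
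For every $m$, the $m$-reductions of a conformal sequence of networks converge to~\eqref{eq:Klimit} in the Ising case, and to~\eqref{eq:climit} in the resistor case. In the latter case $t(n,m)\to1/(\pi\gamma m)$.
\end{theorem}

No bounds on the initial weights and no rate of convergence in~\eqref{eq:conf} are assumed. We prove Theorem~\ref{thm:main} in Sections~\ref{sec:paths} and~\ref{sec:univ}, and deduce Theorems~\ref{thm:ising} and~\ref{thm:res} from it in Section~\ref{sec:conf}.

\subsection{Examples}

\begin{example}
For $m=1$, formula~\eqref{eq:Klimit} gives $\tanh K=(3-\sqrt5)/2=0.38196\ldots$. Start from the isotropic critical model, $\tanh K=2-\sqrt3$. For $n=2,3,4$, the $1$-reduction has $\tanh K\approx0.3333$, $0.3681$, $0.3817$.
\end{example}

\begin{example}
For unit resistors, Hendel~\cite{Hen} computed $t(150,1)=0.183776286$. Our limit is $1/(\pi\sqrt3)=0.183776298\ldots$, while $1/(2e)=0.183939720\ldots$.
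\end{example}

\section{Paths and minors}\label{sec:paths}

\subsection{Boundary correlations as sums over paths}

A network on $T_n$ determines weights on all of $H_n,\dots,H_1$. Let $v$ be a boundary vertex of $T_m$, where $1\le m\le n$. In $H_m$ it has one or two legs, which lead to the boundary vertices $v-e_i$ with $v_i>0$. Call their weights $\ell_i,\ell_j$ or $L_i,L_j$, a missing leg having weight zero, and put
\[
Q_i(v)=\frac{\ell_i}{\ell_i+\ell_j}\qquad\text{or}\qquad Q_i(v)=\frac{S_i}{C_i+C_j}.
\]
Let $Z_p(v)$ be the total weight of the paths from $v$ to $p$ whose steps are $u\to u-e_i$, with weight $Q_i(u)$. It is positive if $p\le v$ coordinatewise, and zero otherwise. For resistors, $Z_0=1$.

\begin{lemma}\label{lem:paths}
There are numbers $\kappa(p)\ge0$ such that the kernel
\begin{equation}\label{eq:M}
M(v,w)=\sum_p\kappa(p)Z_p(v)Z_p(w)
\end{equation}
on the boundary vertices of $T_n$ has the following properties.
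\begin{enumerate}
\item In the Ising case, $M(v,w)=\langle\sigma_v\sigma_w\rangle$. Also $\kappa(0)=1$ and $\kappa(me_1)=1-Q_1(me_1)^2$.
\item For resistors, $X(a,a';b,b')=M(a,b)+M(a',b')-M(a,b')-M(a',b)$. Also $\kappa(0)=0$ and $\kappa(me_1)=t(n,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For resistors, let $\sigma$ be the Gaussian field with density proportional to $\exp(-\half\sum_ec_e(d\sigma)_e^2)$, defined up to an additive constant. Then $X(a,a';b,b')$ is the covariance of $\sigma_a-\sigma_{a'}$ and $\sigma_b-\sigma_{b'}$.

In both models,~\eqref{eq:st} describes integrating out the center of a star. Hence the marginals on $V_m$ and $V_{m-1}$ of the field on $H_m$ are the fields of the $m$-reduction and the $(m-1)$-reduction. We can therefore sample $\sigma$ on $V_0,V_1,\dots,V_n$ in turn, starting from a uniform spin, or from the value $0$, at the origin.

Given the lower levels, the values on $V_m$ are independent. At a boundary vertex, the conditional mean is $\sum_iQ_i(v)\sigma_{v-e_i}$. For spins this is the identity
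\[
\tanh(L_i\sigma+L_j\sigma')=(S_i\sigma+S_j\sigma')/(C_i+C_j).
\]
So the variables $\epsilon_0=\sigma_0$ and $\epsilon_v=\sigma_v-\sum_iQ_i(v)\sigma_{v-e_i}$ are orthogonal, and $\sigma_v=\sum_pZ_p(v)\epsilon_p$. Take $\kappa(p)$ to be the variance of $\epsilon_p$.
\end{proof}

\subsection{Background on circular minors}

For lists $A=(a_1,\dots,a_r)$ and $B=(b_1,\dots,b_r)$ of boundary vertices, put
\[
D(A;B)=\det\big(M(a_i,b_j)\big)_{i,j=1}^r\qquad\text{or}\qquad D(A;B)=\det\big(X(a_i,a_1;b_j,b_1)\big)_{i,j=2}^r
\]
in the Ising and the resistor case, respectively. The second determinant is the coefficient of $R$ in $\det(M(a_i,b_j)+R)$. So $D$ is alternating in $A$ and in $B$ in both cases.

\begin{theorem}[\cite{Lis,Cha}]\label{thm:tp}
If $a_1,\dots,a_r,b_r,\dots,b_1$ are distinct and in cyclic order, then $D(A;B)\ge0$. The inequality is strict if there are $r$ vertex-disjoint paths from $A$ to $B$.
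\end{theorem}

The Ising case is due to Lis~\cite{Lis}. For resistors, Jacobi's identity and the all-minors matrix-tree theorem~\cite{Cha} express $D(A;B)$ as a quotient. The denominator is the weighted number of spanning trees. The numerator counts spanning forests whose $r$ trees match $A$ with $B$, each with the sign of the matching. By planarity only the identity matching occurs; compare~\cite{CIM}.

We have $X(a,a';b,b')-X(a'',a';b,b')=X(a,a'';b,b')$, so the case $r=2$ gives the following.

\begin{corollary}\label{cor:mono}
The function $X(a,a';b,b')$ is monotone in $a$ along any arc avoiding $b$ and $b'$, in a direction determined by the cyclic order. The corresponding statement holds for each of the other three arguments.
\end{corollary}

\subsection{The limiting networks}

\begin{proposition}\label{prop:limit}
In each of the families~\eqref{eq:Klimit} and~\eqref{eq:climit}, the network on $T_m$ reduces to the network on $T_{m-1}$. At a boundary vertex $v\in V_m$,
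\[
Q_i(v)^2=\frac{v_i(2v_i+1)}{(m+1)(2m+1)}\quad\text{for~\eqref{eq:Klimit}},\qquad
Q_i(v)=\frac{v_i}m\quad\text{for~\eqref{eq:climit}}.
\]
In the second family, the tails of $H_m$ have resistance $1/(\pi\gamma m)$.
\end{proposition}

For resistors, the invariance is due to Hendel~\cite{Hen}, in a different form.

\begin{proof}
For $p\in V_{m-1}$ and $v=p+e_i$, give the leg from $p$ to $v$ the conductance
\[
\ell_i(p)=\pi\gamma\,\frac{(p_i+\half)\beta(p)}{\beta(m)}=\pi\gamma\,\frac{v_i\,\beta(v)}{\beta(m)}.
\]
By~\eqref{eq:st} and~\eqref{eq:beta}, eliminating $V_{m-1}$ gives~\eqref{eq:climit} on $T_m$, and eliminating $V_m$ gives~\eqref{eq:climit} on $T_{m-1}$. The values of $Q_i$ and of the tails can be read off from the second expression.

In the Ising case put
\[
\sinh^22L_i(p)=\frac{(p_i+1)(m+1)}{(p_j+\half)(p_k+\half)}.
\]
Consider the star of $H_m$ with center $u$. Let $h=\half$ if $u\in V_{m-1}$ and $h=-\half$ if $u\in V_m$. Put $\xi_i=u_i+\half$, $\xi=\xi_1+\xi_2+\xi_3$ and $\eta_i=\xi_j+\xi_k+h$. In both cases, and also for missing legs,
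\[
S_i^2=\frac{(\xi_i+h)(\xi+h)}{\xi_j\xi_k},\qquad C_i^2=\frac{\eta_j\eta_k}{\xi_j\xi_k},\qquad C_i+C_jC_k=C_i\,\frac{\xi+h}{\xi_i}.
\]
Hence~\eqref{eq:st} gives
\[
\tanh^22K_i=\frac{(\xi_j+h)(\xi_k+h)}{\eta_j\eta_k},\qquad \sinh^22K_i=\frac{(\xi_j+h)(\xi_k+h)}{\xi_i(\xi+2h)}.
\]
For $h=\half$ this is~\eqref{eq:Klimit} for the edge $[u,i]$ of $T_m$. For $h=-\half$ it is~\eqref{eq:Klimit} for the edge $[u-e_j-e_k,i]$ of $T_{m-1}$. Finally, if $u\in V_m$ and $u_3=0$, then $S_1^2=2u_1(m+1)/\xi_2$ and $(C_1+C_2)^2=(2m+1)(m+1)^2/(\xi_1\xi_2)$. This gives $Q_1(u)$.
\end{proof}

\section{Universality}\label{sec:univ}

Fix a conformal sequence. After a M\"obius transformation we may assume that $\varphi(e_2)=0$, $\varphi(e_1)=1$ and $\varphi(e_3)=\infty$. We work on the side $\{v_3=0\}$, which corresponds to $[0,1]$. The dependence on $n$ is suppressed, and all limits are taken as $n\to\infty$. Put
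\[
F(z)=\frac1{1-z}\quad\text{in the Ising case},\qquad F(z)=-\frac{\log(1-z)}{\pi\gamma}\quad\text{for resistors}.
\]

\subsection{The sides}

The main step is to show that the path sums $Z_p$ behave like Bernstein polynomials. We write $Z_p$ as a minor whose rows and columns cluster at the corners. Condition~\eqref{eq:conf} does not directly control such minors, but total positivity lets us remove the clustered points one pair at a time.

\begin{lemma}\label{lem:bern}
Fix $p=(x,y,0)$. Let $v$ and $v'$ tend to points where $\varphi$ takes the values $s,s'\in(0,1)$. Then
\[
\frac{Z_p(v)/Z_0(v)}{Z_p(v')/Z_0(v')}\to\frac{s^x(1-s)^y}{s'^{\,x}(1-s')^y}.
\]
\end{lemma}

\begin{proof}
Assume $k:=x+y\ge1$. Let $a_1,\dots,a_k$ be the vertices $(j,n-j,0)$ for $0\le j<x$, followed by the vertices $(n-j,j,0)$ for $0\le j<y$. Let $\alpha_r\in\{0,1\}$ be the value of $\varphi$ at the limit of $a_r$. Put $b_r=(r-1,0,n-r+1)$ for $1\le r\le k+1$. Write $A_r=(a_1,\dots,a_r)$ and $B_r=(b_1,\dots,b_r)$.

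\smallskip\emph{Step 1: $Z_p$ is a minor.} On the side $\{v_3=0\}$, the function $v\mapsto D(A_k,v;B_{k+1})$ is a linear combination of the functions $M(v,b_r)$ and, for resistors, of $1=Z_0$. By~\eqref{eq:M}, it is a combination of $Z_0,Z_{e_1},\dots,Z_{ke_1}$. Cutting paths at level $k$, we see that it is a combination of the $Z_{(x',y',0)}$ with $x'+y'=k$.

This function vanishes at $a_1,\dots,a_k$. For $j<k$ and $n\ge2k$, the value $Z_{(x',y',0)}(j,n-j,0)$ is nonzero exactly when $x'\le j$. Taking $j=0,\dots,x-1$ in turn shows that the terms with $x'<x$ are absent. The terms with $y'<y$ are absent for the same reason. Hence
\begin{equation}\label{eq:minor}
D(A_k,v;B_{k+1})=\mathrm{const}\cdot Z_p(v).
\end{equation}

\smallskip\emph{Step 2: Schur complements.} Let $I$ be the arc $\{-1<\varphi<2\}$, ordered by $s=\varphi$. Let $J$ be the arc $\{|\varphi|>2\}$, ordered by $\tau=1/\varphi$. These arcs are disjoint, and $|s\tau|<1$ on $I\times J$. Call a sequence of vertices \emph{generic} if it tends to a point of $I\cup J$ other than a corner. In the Ising case, for the rest of this proof, replace $M(v,w)$ on $I\times J$ by
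\begin{equation}\label{eq:gauge}
\frac{M(v,w)\,M(ne_2,ne_3)}{M(v,ne_3)\,M(ne_2,w)}.
\end{equation}
This multiplies rows and columns by positive numbers. For $v\in I$ and $w\in J$ define
\[
N_r(v,w)=\frac{D(A_r,v;B_r,w)}{D(A_r;B_r)},\qquad
Y_r(v,a;w,b)=\frac{N_r(v,b)N_r(a,w)}{N_r(v,w)N_r(a,b)}.
\]
Here $0\le r\le k$ in the Ising case and $1\le r\le k$ for resistors.

For large $n$, the number $N_r(v,w)$ is defined and nonzero whenever $v$ is generic or equal to $a_{r+1}$, and $w$ is generic or equal to $b_{r+1}$. Indeed, consider one of the minors involved, with $l$ rows. Its $2l$ vertices are endpoints of disjoint straight lattice segments of length $\varepsilon n$. A set of fewer than $l$ vertices misses one segment from each list. It cannot separate these two segments, since deleting a bounded number of vertices from $T_n$ leaves only one component of unbounded size. Menger's theorem gives $l$ disjoint paths, and Theorem~\ref{thm:tp} applies.

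By Theorem~\ref{thm:tp}, a minor is nonnegative when its rows in $I$ and its columns in $J$ are both increasing. Let $\epsilon(v)=(-1)^{\#\{a\in A_r:\,a>v\}}$ and $\epsilon(w)=(-1)^{\#\{b\in B_r:\,b>w\}}$. Then $|N_r(v,w)|=\epsilon(v)\epsilon(w)N_r(v,w)$. Sylvester's identity says that
\begin{equation}\label{eq:syl}
N_r(v,w)N_r(a,b)-N_r(v,b)N_r(a,w)=\frac{D(A_r,v,a;B_r,w,b)}{D(A_r;B_r)}.
\end{equation}
For $v<a$ and $w<b$, the right-hand side is zero or has sign $\epsilon(v)\epsilon(a)\epsilon(w)\epsilon(b)$. So all $2\times2$ minors of $|N_r|$ are nonnegative. The signs $\epsilon$ cancel in $Y_r$. Therefore $Y_r(v,a;w,b)$, where defined, is \emph{monotone in $a\in I\setminus A_r$ and in $b\in J\setminus B_r$}, including across the corners.

\smallskip\emph{Step 3: their limits.} Let $\Pi_r(s)=(s-\alpha_1)\cdots(s-\alpha_r)$, and let
\[
\Phi_r(s,\tau)=F[\alpha_1\tau,\dots,\alpha_r\tau,s\tau]
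\]
be the divided difference of order $r$. Since $F^{(r)}>0$ on $(-1,1)$, the function $\Phi_r$ is continuous and positive on $I\times J$. Also $\Phi_r(s,0)$ does not depend on $s$. We claim that, for generic $v$ and $w$ with limiting coordinates $s$ and $\tau$,
\begin{equation}\label{eq:N}
N_r(v,w)\to\Pi_r(s)\,\tau^r\,\Phi_r(s,\tau).
\end{equation}
By~\eqref{eq:conf}, $N_0\to F(s\tau)$ in the Ising case, and $N_1\to F(s\tau)-F(\alpha_1\tau)$ for resistors. This starts the induction.

Assume~\eqref{eq:N} for $r$. For generic $a$ and $b$ with limiting coordinates $\tilde s$ and $\tilde\tau$, we get
\begin{equation}\label{eq:Y}
Y_r(v,a;w,b)\to\frac{\Phi_r(s,\tilde\tau)\,\Phi_r(\tilde s,\tau)}{\Phi_r(s,\tau)\,\Phi_r(\tilde s,\tilde\tau)}.
\end{equation}
The right-hand side is continuous on $I\times J$. Squeezing $a_{r+1}$ and $b_{r+1}$ between generic sequences and using monotonicity, we see that~\eqref{eq:Y} also holds when $a=a_{r+1}$, or $b=b_{r+1}$, or both. For $r<k$, identity~\eqref{eq:syl} now gives
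\[
N_{r+1}(v,w)=N_r(v,w)\big(1-Y_r(v,a_{r+1};w,b_{r+1})\big)\to\Pi_r(s)\tau^r\big(\Phi_r(s,\tau)-\Phi_r(\alpha_{r+1},\tau)\big).
\]
The last bracket equals $(s-\alpha_{r+1})\tau\,\Phi_{r+1}(s,\tau)$. This proves~\eqref{eq:N}.

Finally, take $v,v'$ as in the statement and any generic $w$. By~\eqref{eq:N} and~\eqref{eq:Y},
\[
\frac{N_k(v,b_{k+1})}{N_k(v',b_{k+1})}=Y_k(v,v';w,b_{k+1})\,\frac{N_k(v,w)}{N_k(v',w)}\to\frac{\Pi_k(s)}{\Pi_k(s')}.
\]
In the Ising case, the factor $M(v,ne_3)$ in~\eqref{eq:gauge} equals $Z_0(v)Z_0(ne_3)$. So in both cases~\eqref{eq:minor} shows that $N_k(v,b_{k+1})$ is proportional to $Z_p(v)/Z_0(v)$. Since $\Pi_k(s)=s^x(s-1)^y$, the lemma follows.
\end{proof}

\begin{corollary}\label{cor:flat}
With $p,v,s$ as in Lemma~\ref{lem:bern},
\begin{equation}\label{eq:step}
Q_1(p+e_1)\frac{Z_{p+e_1}(v)}{Z_p(v)}\to s,\qquad Q_2(p+e_2)\frac{Z_{p+e_2}(v)}{Z_p(v)}\to1-s.
\end{equation}
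Consequently, for every fixed $u=(u_1,u_2,0)$ with $u_1,u_2\ge1$,
\begin{equation}\label{eq:flat}
\frac{Q_1(u)\,Q_2(u-e_1)}{Q_2(u)\,Q_1(u-e_2)}\to1.
\end{equation}
\end{corollary}

\begin{proof}
Splitting paths according to their last step shows that the two quantities in~\eqref{eq:step} add up to $1$. Call them $\lambda(v)$ and $1-\lambda(v)$. Take $v'$ with $s'\ne s$. By Lemma~\ref{lem:bern},
\[
1=\lambda(v')+(1-\lambda(v'))=\lambda(v)\frac{s'}s+(1-\lambda(v))\frac{1-s'}{1-s}+o(1),
\]
which forces $\lambda(v)\to s$. For~\eqref{eq:flat}, apply~\eqref{eq:step} along the two routes from $u-e_1-e_2$ to $u$ and divide.
\end{proof}

\subsection{The corners}

The tails turn out to be governed by the Taylor coefficients of $F$.

\begin{lemma}\label{lem:tails}
For every $m\ge1$, we have $Q_1(me_1)^2\to m/(m+1)$ in the Ising case, and $t(n,m)\to1/(\pi\gamma m)$ for resistors.
\end{lemma}

\begin{proof}
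For $v$ on the side $\{v_3=0\}$ and $0\le m\le n$, put
\[
\Theta_m=\prod_{r=1}^mQ_1(re_1),\qquad f_m=\frac{\kappa(me_1)}{\Theta_m^2},\qquad P_m(v)=\Theta_m\frac{Z_{me_1}(v)}{Z_0(v)},
\]
and let $G(v)=\sum_{m=0}^nf_mP_m(v)$. By~\eqref{eq:M},
\[
M(v,ne_1)=\Theta_nZ_0(v)G(v),\qquad M(v,ne_3)=\kappa(0)Z_0(v)Z_0(ne_3).
\]
Let $v,v'$ have limiting coordinates $0<s<s'<1$. Condition~\eqref{eq:conf} for $X(v,v';ne_1,ne_3)$ reads
\begin{equation}\label{eq:G}
\frac{G(v)}{G(v')}\to\frac{F(s)}{F(s')}\qquad\text{or}\qquad G(v)-G(v')\to F(s)-F(s')
\end{equation}
in the Ising and the resistor case, respectively. By~\eqref{eq:step}, $P_m(v)\to s^m$ for each $m$.

For large $n$ we have $v_1<v_1'$. If $m\ge l$, then every path from $v$ to $me_1$ meets every path from $v'$ to $le_1$. Exchanging their ends after the first meeting gives $P_m(v)P_l(v')\le P_l(v)P_m(v')$. Hence, for each fixed $l$,
\begin{equation}\label{eq:tailbound}
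\sum_{m\ge l}f_mP_m(v)\le\big((s/s')^l+o(1)\big)\,G(v').
\end{equation}
Take $l=1$. For resistors $f_0=0$, so $(1-s/s'+o(1))G(v')\le G(v')-G(v)$, which is bounded by~\eqref{eq:G}. In the Ising case $f_0=1$, so
\[
\big(F(s)/F(s')-s/s'+o(1)\big)\,G(v')\le1,
\]
and the bracket has a positive limit if $s$ is small. In both cases $G(v')$ is bounded, for every $s'\in(0,1)$.

It follows that each $f_m$ is bounded. Pass to any subsequence along which $f_m\to f_m^*$ for all $m$. By~\eqref{eq:tailbound}, $G(v)\to F^*(s):=\sum_m f_m^*s^m$ for every $s\in(0,1)$. By~\eqref{eq:G}, $F^*$ agrees with $F$ up to a multiplicative or additive constant. Since $F^*(0)=f_0=F(0)$, we get $F^*=F$. Thus $f_m$ tends to the $m$-th Taylor coefficient of $F$.

For resistors $f_m=t(n,m)$, and we are done. In the Ising case $f_m=\Theta_m^{-2}-\Theta_{m-1}^{-2}\to1$, so $\Theta_m^{-2}\to m+1$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

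By symmetry, Corollary~\ref{cor:flat} and Lemma~\ref{lem:tails} apply to all three sides and corners. We show by induction on $m$ that the weights on $H_m$ converge to those in the proof of Proposition~\ref{prop:limit}. The theorem then follows from~\eqref{eq:st}. Suppose that this is known for $H_{m-1}$, and hence for $T_{m-1}$; for $m=1$ there is nothing to assume. Consider the legs at a vertex $u\in V_m$.

If $u$ is a corner, its tail has the required limit by Lemma~\ref{lem:tails}. In the Ising case we use here that $Q_1(me_1)$ is the hyperbolic tangent of the tail.

If $u$ is not a boundary vertex, its three legs are obtained from a triangle of $T_{m-1}$ by the inverse of~\eqref{eq:st}, which is continuous.

Otherwise, say $u=(u_1,u_2,0)$ with $u_1,u_2\ge1$. Its two legs in series form an edge of $T_{m-1}$, whose weight has the required limit. The ratio $Q_1(u)/Q_2(u)$ also has the required limit, by~\eqref{eq:flat} and the induction hypothesis. Indeed, the left-hand side of~\eqref{eq:flat} is exactly $1$ for the networks of Proposition~\ref{prop:limit}. This ratio equals $\ell_1/\ell_2$ or $S_1/S_2$. When it is fixed, the series weight increases strictly and continuously from $0$ to $\infty$ with either leg. So the two legs are continuous functions of the ratio and the series weight. This completes the induction.\qed

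\section{Conformality}\label{sec:conf}

It remains to check~\eqref{eq:conf} in the settings of Theorems~\ref{thm:ising} and~\ref{thm:res}. In both cases we identify $\Delta$ affinely with a suitable triangle $\Omega\subset\mathbb C$, and take for $\varphi$ a conformal map of $\Omega$ onto the unit disc. Passing from the disc to the half-plane does not change~\eqref{eq:conf}.

\subsection{The proof of Theorem~\ref{thm:res}}\label{sec:res}

Scale the lattice by $1/n$, and identify functions on it with their piecewise linear interpolations. We use the uniformly elliptic quadratic case of the homogenization theorem in~\cite[Theorem~3.1 and Lemma~3.2]{NSS}. It gives a deterministic positive definite quadratic form $W$ with the following property. Almost surely, for every bounded Lipschitz domain $U$, the energies $\sum_{e\text{ in }U}c_e(du)_e^2$ $\Gamma$-converge in $L^2(U)$ to $\int_UW(\nabla u)$. The \emph{effective conductivity} is $\gamma=\sqrt{\det W}$. Choose linear coordinates in which the limit is $\gamma\int|\nabla u|^2$, and let $\Omega$ be the image of $\Delta$.

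Let $E_n$ be the energy of $T_n$. For $f\in L^2(\partial\Omega)$ with mean zero, we claim that
\begin{equation}\label{eq:sup}
\max_u\Big(2\int_{\partial\Omega}fu-E_n(u)\Big)\to\max_{u\in H^1(\Omega)}\Big(2\int_{\partial\Omega}fu-\gamma\int_\Omega|\nabla u|^2\Big).
\end{equation}
By ellipticity, the maximizers with mean zero are bounded in $H^1(\Omega)$, and the trace map to $L^2(\partial\Omega)$ is compact. The lower bound in $\Gamma$-convergence, used on slightly smaller triangles, gives one inequality. Recovery sequences for smooth $u$ on slightly larger triangles give the other.

By conformal invariance and the formula for the Neumann function of the disc, the right-hand side of~\eqref{eq:sup} equals
\[
-\frac1{\pi\gamma}\iint f(z)f(w)\log|\varphi(z)-\varphi(w)|\,|dz|\,|dw|.
\]
The left-hand side is the energy dissipated when the current $\int fh_v$ enters at each boundary vertex $v$, where $h_v$ is the hat function of $v$.

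Polarize, and insert differences of probability densities supported on four short arcs near unlinked points. We obtain~\eqref{eq:conf}, with the factor $1/(\pi\gamma)$, after averaging each of the four arguments over its arc. By Corollary~\ref{cor:mono}, $X(a_n,a_n';b_n,b_n')$ lies between two such averages, with each arc placed just to one side of the corresponding point. Shrinking the arcs shows that the sequence is conformal with conductivity $\gamma$. Now apply Theorem~\ref{thm:main}.\qed

\subsection{A linear relation for the critical Ising model}

Conformal covariance of boundary spin correlations is known on the square lattice~\cite{Hon}, and closely related results hold on isoradial graphs~\cite{CS}. We give a direct proof for our domains. This subsection is a version of the fermionic formalism of~\cite{Kau,KC}, applied to the discrete exponentials of~\cite{Mer,Ken}. Relations of the same kind appear in~\cite{GP,Gal}.

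Write $\sinh2K_i=\tan\vartheta_i$ with $0<\vartheta_i<\pi/2$. Then~\eqref{eq:crit} says that $\vartheta_1+\vartheta_2+\vartheta_3=\pi/2$. Let $\Omega$ have circumradius $1$, angle $\pi/2-\vartheta_i$ at its $i$-th corner, a horizontal base, and its apex on top. Draw $T_n$ as a subdivision of $\Omega$, and put $\delta=1/n$. An edge with parameter $\vartheta$ pointing in direction $\alpha$ is the vector $\delta e^{\ii(\alpha+\vartheta)}+\delta e^{\ii(\alpha-\vartheta)}$. The six intervals $[\alpha-\vartheta,\alpha+\vartheta]$ around an interior vertex tile the circle.

Fix $\lambda\in\mathbb C$ and put $\zeta(\omega)=\lambda\delta e^{\ii\omega}/2$. Define $E$ on the vertices by $E(v)=e^{\lambda v}$ at the apex, and by
\[
\frac{E(v')}{E(v)}=\frac{1+\zeta(\alpha+\vartheta)}{1-\zeta(\alpha+\vartheta)}\cdot\frac{1+\zeta(\alpha-\vartheta)}{1-\zeta(\alpha-\vartheta)}
\]
along each edge $v\to v'$. This is consistent, because the six factors around a triangle cancel in pairs. Moreover $E(v)=\exp(\lambda v+\epsilon_n(v))$, where $\epsilon_n$ is affine in $\Re v,\Im v$ with coefficients $O(\delta^2)$. For $c\in\mathbb C$ and $\omega\in\R$, put
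\begin{equation}\label{eq:x}
x(v,\omega)=\Re\frac{c\,e^{\ii\omega/2}E(v)}{1-\zeta(\omega)}.
\end{equation}
Then $x(v,\omega+2\pi)=-x(v,\omega)$. With $C=1/\cos\vartheta=\cosh2K$ and $S=\tan\vartheta=\sinh 2K$, substitution gives
\begin{equation}\label{eq:prop}
\begin{aligned}
x(v,\alpha-\vartheta)&=C\,x(v,\alpha+\vartheta)-S\,x(v',\alpha+\pi-\vartheta),\\
x(v',\alpha+\pi+\vartheta)&=C\,x(v',\alpha+\pi-\vartheta)-S\,x(v,\alpha+\vartheta).
\end{aligned}
\end{equation}

List the boundary vertices counterclockwise, starting from the apex. The intervals of the edges leaving a boundary vertex form one interval $[\omega^+,\omega^-]$. Choose these intervals in $\R$ so that their midpoints $\nu$ start in $(-\pi,0)$ and increase weakly along the list, by less than $2\pi$ in total. On a side, $\nu$ is the direction of the inner normal. At a corner, it lies strictly between the normals of the two adjacent sides. Put $x^\pm(w)=x(w,\omega^\pm)$.

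\begin{lemma}\label{lem:ward}
For every boundary vertex $v$,
\[
x^+(v)-x^-(v)=\sum_{w\ne v}\pm M(v,w)\big(x^+(w)+x^-(w)\big),
\]
where the sign is $+$ if $w$ precedes $v$ and $-$ otherwise.
\end{lemma}

\begin{proof}
Consider any Ising model with an ordered list of marked vertices. Let $\psi(s)$ be its partition function with the marked spins fixed to $s$. Let $s^{(i)}$ be $s$ with its first $i$ entries negated. Call numbers $x_i^\pm$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_is_i\big(x_i^-\psi(s^{(i-1)})-x_i^+\psi(s^{(i)})\big)=0\qquad\text{for all }s.
\end{equation}
Multiplying~\eqref{eq:adm} by $s_j$ and summing over $s$ gives the identity of the lemma for the $j$-th marked vertex. So we must show that our numbers are admissible.

Three operations preserve admissibility.
\begin{enumerate}
\item Insert an isolated marked vertex with $x^+=x^-$. The new term in~\eqref{eq:adm} is zero.
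\item Unmark a vertex with $x^+=-x^-$. Its term vanishes when we sum over its spin.
\item Join the marked vertices $i$ and $i+1$ by an edge with coupling $K$, and replace $(x_i^+,x_{i+1}^-)$ by $(Cx_i^+-Sx_{i+1}^-,\,Cx_{i+1}^--Sx_i^+)$. Since $e^{2Ks_is_{i+1}}=C+Ss_is_{i+1}$, this multiplies~\eqref{eq:adm} by $e^{Ks_is_{i+1}}$.
\end{enumerate}

We build $T_n$ by these operations. Insert the apex and its right neighbor, and join them. Insert the left neighbor between them, and join it to its predecessor and then to its successor. Now suppose that the lowest row is $u_0,\dots,u_r$, and call the next row $w_0,\dots,w_{r+1}$. For $1\le j\le r$, insert $w_j$ between $u_{j-1}$ and $u_j$, and join it to both. Unmark $u_1,\dots,u_{r-1}$, and join consecutive vertices among $w_1,\dots,w_r$. Finally, insert $w_0$ after $u_0$ and $w_{r+1}$ before $u_r$, and join each to its two neighbors in the list.

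Orient each edge along the list, and take its direction $\alpha$ in $(-\pi,\pi)$. Its angle is $\alpha$ as seen from its initial vertex, and $\alpha+\pi$ as seen from its final vertex. At every stage, the intervals of the edges at a vertex form a single interval $[\omega^+,\omega^-]\subset\R$. An outgoing edge extends it downward, and an incoming edge extends it upward. For instance, in the equilateral picture an interior vertex receives the angle $120^\circ$, then $60^\circ$, then $0^\circ$ and $180^\circ$, and then $-60^\circ$ and $240^\circ$. A vertex on the left side receives $60^\circ,0^\circ,-60^\circ,-120^\circ$. A vertex on the right side receives $120^\circ$ and $180^\circ$, then $240^\circ$, then $300^\circ$.

By~\eqref{eq:prop}, operation (3) therefore preserves the formula $x^\pm=x(\cdot,\omega^\pm)$. Operation (1) is used with $\omega^-=\omega^+$, and operation (2) with $\omega^-=\omega^++2\pi$. At the end, the marked vertices are the boundary vertices, with the intervals chosen above.
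\end{proof}

\subsection{The proof of Theorem~\ref{thm:ising}}

Let $z\in\partial\Omega$ be a point other than a corner, and let $v\to z$. Subtract $2\pi$ from the angles of all vertices that follow $v$. Then $\nu$ increases from $\nu(z)-2\pi$ to $\nu(z)$ as we go once around the boundary starting from $v$. Put $d=(\omega^--\omega^+)/4\in(0,\pi/2)$, which is constant along each side, and
\[
\pp=\frac{x^++x^-}{2\cos d},\qquad \qq=\frac{x^+-x^-}{2\sin d},\qquad \mu(w)=M(v,w)\frac{\cos d(w)}{\sin d(v)}>0.
\]
Lemma~\ref{lem:ward} becomes
\begin{equation}\label{eq:pq}
\qq(v)=\sum_{w\ne v}\mu(w)\,\pp(w).
\end{equation}

Adding functions of the form~\eqref{eq:x}, we get a solution of~\eqref{eq:pq} for every finite sum $f(w)=\sum ce^{\lambda w}$. It satisfies $\pp+\ii\qq=e^{\ii\nu/2}f+o(1)$ uniformly. Along the side containing $z$, apart from the change of sign at $v$, the error tends to zero in $C^1$. For constant $f$ there is no error.

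Now let $f$ be continuous on $\overline\Omega$, and holomorphic in $\Omega$ and near $z$. Put
\[
f_v=f-e^{-\ii\nu(z)/2}\Re\big(e^{\ii\nu(z)/2}f(v)\big).
\]
For every $\varepsilon>0$ and all large $n$, there is a solution of~\eqref{eq:pq} with
\begin{equation}\label{eq:approx}
\big|\pp(w)-\Re\big(e^{\ii\nu(w)/2}f_v(w)\big)\big|\le\varepsilon|w-v|,\qquad \big|\qq(v)-\Im\big(e^{\ii\nu(z)/2}f(z)\big)\big|\le\varepsilon
\end{equation}
for all $w$. Indeed, dilate $f$ slightly about an interior point, apply Runge's theorem, and approximate the resulting polynomial by a sum of exponentials. This approximates $f$ uniformly on $\overline\Omega$ and in $C^1$ near $z$. Take the corresponding solution, and add a real multiple of the constant $e^{-\ii\nu(z)/2}$ to the sum of exponentials so that $\pp(v)=0$. The error in $\pp$ is now uniformly small, vanishes at $v$, and has a small derivative near $v$. This gives~\eqref{eq:approx}.

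First apply~\eqref{eq:approx} to $f(w)=e^{-\ii\nu(z)/2}\big(\ii-\eta(w-z)/t\big)$, where $t$ is the counterclockwise unit tangent at $z$ and $\eta>0$ is small. On the open side containing $z$, we have $\Re(e^{\ii\nu/2}f_v)=\eta|w-v|$. At the other boundary vertices it equals $\sin\frac{\nu(z)-\nu(w)}2+O(\eta)$, which is bounded below by a positive constant. So~\eqref{eq:pq} gives
\begin{equation}\label{eq:moment}
\sum_{w\ne v}\mu(w)\,|w-v|=O(1).
\end{equation}

Next let $g$ be a smooth real function on $\partial\Omega$, supported in one side, away from $z$ and the corners. Rotate the disc so that $\varphi(z)=1$, and write $\varphi(w)=e^{\ii\theta}$ on the boundary, with $0<\theta<2\pi$. With a suitable branch of the square root, $\sqrt{\varphi'}\,e^{\ii\nu/2}=\ii|\varphi'|^{1/2}e^{\ii\theta/2}$ on all three sides. Put $\tilde g(\theta)=g(w)|\varphi'(w)|^{-1/2}$ and
\[
h(\zeta)=\frac1\pi\int_0^{2\pi}\frac{e^{-\ii\theta/2}\,\tilde g(\theta)}{1-\zeta e^{-\ii\theta}}\,d\theta,\qquad f=-\ii\sqrt{\varphi'}\cdot h\circ\varphi.
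\]
Expanding $\tilde g$ in the functions $e^{\ii(k+1/2)\theta}$ shows that $h$ is smooth on the closed disc, and that $\Re\big(e^{\ii\theta/2}h(e^{\ii\theta})\big)=\tilde g(\theta)$. The derivative $\varphi'$ tends to zero at the corners. So $f$ is continuous on $\overline\Omega$ and holomorphic near $z$, and $\Re(e^{\ii\nu/2}f)=g$ on the whole boundary. In particular $f_v=f$ for large $n$. Combining~\eqref{eq:pq}, \eqref{eq:approx} and~\eqref{eq:moment}, we obtain
\[
\sum_w\mu(w)g(w)\to\Im\big(e^{\ii\nu(z)/2}f(z)\big)=\frac1\pi\int_{\partial\Omega}\frac{|\varphi'(z)\varphi'(w)|^{1/2}}{|\varphi(z)-\varphi(w)|}\,g(w)\,|dw|.
\]

Finally, let $a_n,a_n',b_n,b_n'$ tend to unlinked points, and suppose first that $a$ and $a'$ are not corners. By Corollary~\ref{cor:mono}, the ratio $M(a_n,w)/M(a_n',w)$ is monotone in $w$ near $b$. Hence its value at $b_n$ lies between the two ratios
\[
\sum_wM(a_n,w)g_\pm(w)\Big/\sum_wM(a_n',w)g_\pm(w),
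\]
where $g_\pm\ge0$ are bump functions on the two sides of $b$. Letting their supports shrink to $b$ gives
\[
\frac{M(a_n,b_n)}{M(a_n',b_n)}\to\frac{|\varphi'(a)|^{1/2}\sin d(a)}{|\varphi'(a')|^{1/2}\sin d(a')}\cdot\frac{|\varphi(a')-\varphi(b)|}{|\varphi(a)-\varphi(b)|}.
\]
Dividing by the same relation for $b'$ yields~\eqref{eq:conf}. If $a$ or $a'$ is a corner, squeeze it between nearby points using Corollary~\ref{cor:mono}. Thus the sequence is conformal, and Theorem~\ref{thm:main} applies.\qed

\end{document}
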